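\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\chb}{\overline{\operatorname{ch}}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\git}{\mathbin{/\mkern-6mu/}}

\begin{document}
\title[Integral cohomology of character varieties]{Integral cohomology rings of Galois conjugate character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
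Shen and Zhang proved, with computer assistance, that two Galois conjugate character varieties of rank $5$ and genus $2$ have different homotopy types. We give a short proof by hand, based on a single monomial relation between tautological classes. The proof works in every rank and every genus $g\geq 2$. It shows that the integral cohomology ring determines the degree up to sign modulo the rank, as Shen and Zhang conjectured.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
All varieties in this paper are complex.

\subsection{Galois conjugate character varieties}

Fix a smooth connected projective curve $C$ of genus $g\geq 2$, and coprime integers $n\geq 2$ and $d$. The twisted character variety
\[
M^B_{n,d}:=\Big\{(X_1,Y_1,\dots,X_g,Y_g)\in \mathrm{GL}_n^{2g}:~ \prod_{j=1}^g[X_j,Y_j]=e^{2\pi\sqrt{-1}\,d/n}\,\mathrm{Id}_n\Big\}\git \mathrm{GL}_n
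\]
is smooth and affine. Non-abelian Hodge theory \cite{Hit, Simp} identifies it, as a manifold, with the moduli space $M^{\mathrm{Dol}}_{n,d}$ of stable Higgs bundles of rank $n$ and degree $d$. We call this manifold $M_{n,d}$.

Tensoring Higgs bundles with a line bundle, and dualizing them, shows that $M^{\mathrm{Dol}}_{n,d}\simeq M^{\mathrm{Dol}}_{n,d'}$ whenever
\begin{equation}\label{condition}
d\equiv \pm d' \pmod n.
\end{equation}
For arbitrary $d,d'$ coprime to $n$, the varieties $M^B_{n,d}$ and $M^B_{n,d'}$ are Galois conjugate, and Hausel \cite[Problem 3.12]{H_Survey} asked if they are homeomorphic. Shen and Zhang recently found the first counterexample.

\begin{thm}[{\cite[Theorem 0.2]{SZ}}]\label{thm_SZ}
For $g=2$, there is no homotopy equivalence between $M_{5,1}$ and $M_{5,2}$.
\end{thm}

Our aim is to give a simpler proof of this theorem.

\subsection{Cohomology}

Neither the homotopy groups \cite[Section 1.4]{SZ} nor the rational cohomology ring \cite{dCMSZ} of $M_{n,d}$ depend on $d$. Shen and Zhang used the integral cohomology ring, and conjectured that it always detects (\ref{condition}) \cite[Conjecture 0.4]{SZ}. Our argument is the same for all $g$ and $n$, so we prove Theorem \ref{thm_SZ} by proving this conjecture.

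\begin{thm}\label{thm_main}
Let $g\geq 2$ and $n\geq 2$, and let $d,d'$ be coprime to $n$. The graded rings $H^*(M_{n,d},\BZ)$ and $H^*(M_{n,d'},\BZ)$ are isomorphic if and only if \eqref{condition} holds. Consequently, $M_{n,d}$ and $M_{n,d'}$ are homotopy equivalent if and only if \eqref{condition} holds.
\end{thm}

Theorem \ref{thm_SZ} follows, since $1\not\equiv\pm2 \pmod 5$.

\subsection{A tautological relation}

Let $R=\bigoplus_i R^i$ be the quotient of $H^*(M_{n,d},\BQ)$ by the ideal generated by $H^1$. It is the rational cohomology of the $\mathrm{PGL}_n$ character variety, an affine variety of dimension $2N$, where
\[
N:=(n^2-1)(g-1).
\]
The ring $R$ has tautological generators, recalled in Section \ref{sec1}. For $n\geq3$, those of even degree at most $4$ are $\alpha_2\in R^2$ and $\alpha_3,\beta_2\in R^4$. The next theorem recovers the line $\BQ\alpha_3$ from the cup product.

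\begin{thm}\label{thm_kernel}
Let $g\geq2$ and $n\geq 3$. The classes $\alpha_2^2,\alpha_3,\beta_2$ form a basis of $R^4$, and
\[
\ker\big(\alpha_2^{N-2}\cup -:R^4\to R^{2N}\big)=\BQ\alpha_3.
\]
\end{thm}

We prove it in Section \ref{sec3} in two steps.
\begin{enumerate}
\item[(i)] The product $\alpha_2^{N-2}\alpha_3$ vanishes for weight reasons. This comes from the symmetry of the $E$-polynomial of $M^B_{n,d}$.
\item[(ii)] The classes $\alpha_2^N$, $\alpha_2^{N-2}\beta_2$, and $\alpha_3$ are nonzero. We see this by pulling them back to a projective bundle over a Jacobian.
\end{enumerate}

Theorem \ref{thm_main} is deduced from Theorem \ref{thm_kernel} in Section \ref{sec2}. The idea is as follows. The integral classes in $R^2$ have a generator $\theta$, which is unique up to sign. Thus the class $\theta^2$ and the line $\BQ\alpha_3$ are both determined by the integral cohomology ring. Their relative position in the lattice of integral classes of degree $4$ records $\pm d^{-1}$ modulo $n$.

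\subsection{Relations to other work}

The proof of Theorem \ref{thm_SZ} in \cite{SZ} shows that, for $(g,n)=(2,5)$, every graded automorphism of $R$ preserves both $\BQ\alpha_3$ and $\BQ\beta_2$. It locates the lowest relation in $R$ using the Poincar\'e polynomial of Schiffmann and Mellit \cite{Sch, Mellit}. It then finds this relation by computer from the Jeffrey--Kirwan formula \cite{JK}, and bounds its stabilizer by a second computer calculation. We use none of these steps, and we do not recover the information they give about the lowest relation and the automorphism group.

The strategy of comparing the integral lattices in $R^4$ is due to Shen and Zhang. Our Proposition \ref{prop_lattice}, which we prove in full, is a repackaging of their calculation in \cite[Section 2]{SZ}. They conclude by projecting away the coordinate along $\theta^2$, which is why they need two invariant lines. The new observations here are that the line $\BQ\alpha_3$ alone suffices if this coordinate is kept, and that this line is a kernel of multiplication.

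The relation $\alpha_2^{N-2}\alpha_3=0$ is itself a consequence of the curious hard Lefschetz theorem, conjectured by Hausel and Rodriguez-Villegas \cite{HRV} and proved by Mellit \cite{Mellit_CHL}. That theorem suggested Theorem \ref{thm_kernel}, but our proof does not use it, nor does it use $P=W$. Beyond standard facts about the moduli spaces, we quote only Markman's generators \cite{Markman, Markman-integral}, Shende's calculation of their weights \cite{Shende}, and the symmetry of the point count in \cite{HRV}. These are stated as Theorems \ref{thm_weights}, \ref{thm_HRV}, and \ref{thm_Markman}.

\section{Moduli spaces and tautological classes}\label{sec1}

For $n=2$ the condition (\ref{condition}) always holds, so from now on we assume $n\geq 3$. We write $M=M_{n,d}$, fix a point $x\in C$, and denote its class by $\pt\in H^2(C,\BZ)$.

\subsection{Moduli spaces}

We recall some facts from \cite[Section 2.2]{HRV}. Taking the matrices $X_j,Y_j$ in $\mathrm{SL}_n$ defines a smooth affine subvariety $\check M\subset M^B_{n,d}$ of dimension $2N$. The group $\Gamma=(\BZ/n\BZ)^{2g}$ acts on it by rescaling the matrices by $n$-th roots of unity, and $M^B_{n,d}=((\BC^*)^{2g}\times\check M)/\Gamma$. This gives an isomorphism of algebras and of mixed Hodge structures
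\begin{equation}\label{product}
H^*(M^B_{n,d},\BQ)=H^*((\BC^*)^{2g},\BQ)\otimes R,\qquad R:=H^*(\check M,\BQ)^\Gamma.
\end{equation}
Here $R$ is the cohomology of the $\mathrm{PGL}_n$ character variety $\check M/\Gamma$. Since $\check M$ is affine, we have
\begin{equation}\label{affine}
R^i=0\quad\text{for } i>2N.
\end{equation}

\subsection{Tautological classes and weights}

Let $\CU$ be a universal bundle on $C\times M^{\mathrm{Dol}}_{n,d}$. It is unique up to tensoring with a line bundle from $M^{\mathrm{Dol}}_{n,d}$. The normalized Chern character
\[
\chb(\CU):=\ch(\CU)\,e^{-c_1(\CU)/n}
\]
depends only on the projective bundle $\BP(\CU)$; its components $\chb_2,\dots,\chb_n$ correspond to generators of $H^*(B\mathrm{PGL}_n,\BQ)$. Under non-abelian Hodge theory, $\BP(\CU)$ matches the tautological $\mathrm{PGL}_n$-bundle of the character variety \cite{HT}. Hence the K\"unneth components of $\chb_k(\CU)$ lie in the subring $R\subset H^*(M,\BQ)$. For a basis $\delta_1,\dots,\delta_{2g}$ of $H^1(C,\BZ)$ and $2\leq k\leq n$, we write
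\[
\chb_k(\CU)=\pt\otimes\alpha_k+\sum_{l=1}^{2g}\delta_l\otimes\psi_{k,l}+1\otimes\beta_k.
\]

\begin{thm}[{\cite{Markman}, \cite[Corollaries 1 and 2]{Shende}}]\label{thm_weights}
The classes $\alpha_k,\psi_{k,l},\beta_k$ with $2\leq k\leq n$ generate the $\BQ$-algebra $R$. This algebra is bigraded, $R=\bigoplus_{i,j}R^i_{(j)}$, where $R^i_{(j)}\subset R^i$ is a Hodge substructure of type $(j,j)$, and
\[
\alpha_k\in R^{2k-2}_{(k)},\qquad \psi_{k,l}\in R^{2k-1}_{(k)},\qquad \beta_k\in R^{2k}_{(k)}.
\]
\end{thm}

As in \cite{SZ}, we call $j$ the \emph{Chern degree}. The theorem gives $R^1=0$. By (\ref{product}), the subring $R$ therefore maps isomorphically onto the quotient of $H^*(M,\BQ)$ by the ideal generated by $H^1(M,\BQ)$. This is the description of $R$ used in the introduction.

The next result was obtained by counting the points of $M^B_{n,d}$ over finite fields. Note that $\dim M^B_{n,d}=2N+2g$.

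\begin{thm}[{\cite[Section 3.5]{HRV}}]\label{thm_HRV}
The $E$-polynomial
\[
E(q):=\sum_{i,j}(-1)^i\dim \mathrm{Gr}^W_{2j}H^i_c(M^B_{n,d},\BQ)\,q^j
\]
satisfies $q^{2N+2g}E(q^{-1})=E(q)$.
\end{thm}

\subsection{Formulas in low degrees}\label{sec1.3}

Let $T$ be a smooth variety, let $p:C\times T\to T$ be the projection, and let $\CE$ be a vector bundle on $C\times T$. We define classes in the $K$-theory of $T$ by
\[
A(\CE):=[\CE|_{x\times T}],\qquad B(\CE):=[Rp_*\CE]+(g-1)A(\CE),
\]
and write $A,B$ when $\CE$ is understood. By Grothendieck--Riemann--Roch,
\[
\ch(\CE)=1\otimes\ch(A)+\pt\otimes\ch(B)+\cdots,
\]
where the dots stand for terms in $H^1(C,\BQ)\otimes H^*(T,\BQ)$.

Suppose now that $\CE$ underlies a family of stable Higgs bundles of rank $n$ and degree $d$. Then $A$ and $B$ have ranks $n$ and $d$, so the class
\[
D:=dA-nB
\]
has rank $0$. If $c_1(\CE)$ has no component in $H^1(C,\BQ)\otimes H^1(T,\BQ)$, then $e^{-c_1(\CE)/n}=(1-\frac dn\pt)\otimes e^{-c_1(A)/n}$, and so
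\[
\chb(\CE)=1\otimes e^{-c_1(A)/n}\ch(A)-\frac1n\,\pt\otimes e^{-c_1(A)/n}\ch(D)+\cdots.
\]
Set $\theta:=-n\alpha_2$. The pullbacks to $T$ of the tautological classes are then given by
\begin{equation}\label{formulas}
\begin{gathered}
\theta=c_1(D),\qquad n\alpha_3=\frac1n c_1(A)c_1(D)-\ch_2(D),\\
\beta_2=\ch_2(A)-\frac1{2n}c_1(A)^2.
\end{gathered}
\end{equation}
Without the assumption on $c_1(\CE)$, the same calculation is valid modulo the ideal generated by $H^1(T,\BQ)$. In particular, for $\CE=\CU$ the formulas (\ref{formulas}) hold in the quotient ring $R$.

\section{Integral cohomology and proof of Theorem \ref{thm_main}}\label{sec2}

In this section we assume Theorem \ref{thm_kernel}, whose proof in Section \ref{sec3} is independent of what follows. We regard $R$ as a quotient of $H^*(M,\BQ)$, and let $R_\BZ\subset R$ be the image of $H^*(M,\BZ)$.

\subsection{Integral tautological classes}

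The classes $A=A(\CU)$ and $B=B(\CU)$ are the even K\"unneth factors of $[\CU]$ in topological $K$-theory, for the basis $[\CO_C],[\CO_x]$ of $K^0_{\mathrm{top}}(C)$.

\begin{thm}[{\cite[Theorem 3]{Markman-integral}}]\label{thm_Markman}
Let $\CU$ be a universal bundle. The ring $H^*(M,\BZ)$ is generated by the Chern classes of $A$ and $B$, together with classes of odd degree (the Chern classes of the odd K\"unneth factors of $[\CU]$).
\end{thm}

\begin{prop}\label{prop_lattice}
Let $a$ be an integer with $ad\equiv1\pmod n$. Then $R^2_\BZ=\BZ\theta$, and $R^4_\BZ$ has a $\BZ$-basis $\theta^2,u,v$ such that
\begin{equation}\label{key}
n\alpha_3=u+\Big(\frac an-\frac12\Big)\theta^2.
\end{equation}
\end{prop}

\begin{proof}
Write $ad-bn=1$. Tensoring $\CU$ with a line bundle $L$ from $M$ adds $nc_1(L)$ to $c_1(A)$ and $dc_1(L)$ to $c_1(B)$, and it does not change $\theta=dc_1(A)-nc_1(B)$. We take $L=\det(A)^{b}\otimes\det(B)^{-a}$. For the new universal bundle we get
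\[
c_1(A)=a\theta,\qquad c_1(B)=b\theta\qquad\text{in } R.
\]

We apply Theorem \ref{thm_Markman} to this bundle. A monomial of degree $2$ or $4$ that involves a generator of odd degree has a factor of degree $1$, so it vanishes in $R$. Hence $R^2_\BZ=\BZ\theta$, and $R^4_\BZ$ is spanned by $\theta^2,c_2(A),c_2(B)$. These three classes form a basis, because $\dim R^4=3$ by Theorem \ref{thm_kernel}.

Put $u:=c_2(D)$ and $v:=ac_2(B)-bc_2(A)$. The Whitney formula gives
\[
u\equiv dc_2(A)-nc_2(B)\pmod{\BZ\theta^2}.
\]
As $ad-bn=1$, the classes $\theta^2,u,v$ also form a basis. Finally, substituting $c_1(A)=a\theta$ and $\ch_2(D)=\frac12\theta^2-u$ in (\ref{formulas}) gives (\ref{key}).
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

If (\ref{condition}) holds, the two manifolds are diffeomorphic. Conversely, suppose that there is an isomorphism of graded rings $H^*(M_{n,d},\BZ)\simeq H^*(M_{n,d'},\BZ)$. We mark the objects attached to $d'$ with a prime. The isomorphism respects the ideals generated by $H^1$, so it induces an isomorphism of graded algebras
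\[
\varphi:R\xrightarrow{\simeq}R',\qquad \varphi(R_\BZ)=R'_\BZ.
\]
By Proposition \ref{prop_lattice} we have $\varphi(\theta)=\pm\theta'$. Theorem \ref{thm_kernel} then gives $\varphi(\alpha_3)=\mu\alpha_3'$ for some $\mu\in\BQ^*$. Applying $\varphi$ to (\ref{key}), we find
\[
\varphi(u)=\mu u'+\Big(\frac{\mu a'-a}{n}+\frac{1-\mu}2\Big)\theta'^2.
\]
Both coefficients are integers, because $\varphi(u)\in R'_\BZ$. The same reasoning for $\varphi^{-1}$ shows that $\mu^{-1}$ is an integer, so $\mu=\pm1$. Then $\frac{1-\mu}{2}$ is an integer, and the second coefficient gives $\mu a'\equiv a\pmod n$. Multiplying by $dd'$, we obtain $\mu d\equiv d'\pmod n$. \qed

\begin{rmk}
In the case $(g,n)=(2,5)$ of Theorem \ref{thm_SZ}, we have $N=24$, and we may take $a=1$ for $d=1$ and $a=3$ for $d=2$. The classes in $R^4_\BZ$ killed by $\theta^{22}$ form an infinite cyclic group, with generators
\[
\pm(10u-3\theta^2)\quad\text{for } d=1,\qquad \pm(10u+\theta^2)\quad\text{for } d=2.
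\]
So a generator is congruent to $\theta^2$ modulo $5$ for $M_{5,2}$, but not for $M_{5,1}$.
\end{rmk}

\section{A tautological relation and proof of Theorem \ref{thm_kernel}}\label{sec3}

In this section we regard $R$ as a subring of $H^*(M,\BQ)$, and all characteristic classes have rational coefficients.

\subsection{The relation}

\begin{prop}\label{prop_vanishing}
The ring $R$ has no nonzero class of Chern degree $2N-1$. In particular, $\alpha_2^{N-2}\alpha_3=0$.
\end{prop}

\begin{proof}
Let $e_j:=\sum_i(-1)^i\dim R^i_{(j)}$. Poincar\'e duality on $M^B_{n,d}$ and (\ref{product}) give
\[
q^{2N+2g}E(q^{-1})=(1-q)^{2g}\sum_j e_jq^j.
\]
Thus Theorem \ref{thm_HRV} says that $e_j=e_{2N-j}$. All the generators in Theorem \ref{thm_weights} have Chern degree at least $2$, so $e_{2N-1}=e_1=0$.

For $\alpha_2$ the cohomological degree equals the Chern degree, and for every other generator it is strictly larger. A monomial of odd Chern degree $2N-1$ is not a power of $\alpha_2$, so it has cohomological degree at least $2N$. By (\ref{affine}), we conclude that $R^i_{(2N-1)}=0$ for $i\neq2N$. Therefore
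\[
\dim R^{2N}_{(2N-1)}=e_{2N-1}=0.
\]
The last assertion follows, as $\alpha_2^{N-2}\alpha_3$ has Chern degree $2(N-2)+3$.
\end{proof}

\subsection{A family of extensions}

To show that a class is nonzero, we pull it back to a family of extensions. This is a classical device for vector bundles, see for example \cite{Ramanan}; we combine it with the spectral construction of \cite{BNR}. Tensoring with a line bundle on $C$ preserves the tautological classes, so we may assume that $0<d<n$. We set
\[
m:=(n-1)(2g-2)\geq4.
\]

Choose $s\in H^0(C,\omega_C^{n-1})$ with simple zeros and with $s(x)\neq0$. The equation $y^{n-1}=s$ defines a smooth connected curve $S\subset T^*C$. The projection $\pi:S\to C$ has degree $n-1$, and $S$ has genus
\[
g_S=(n-1)^2(g-1)+1.
\]
For a line bundle $L$ on $S$, multiplication by $y$ makes $\pi_*L$ a Higgs bundle of rank $n-1$. Its characteristic polynomial is irreducible over $\BC(C)$, so every nonzero invariant subsheaf has rank $n-1$.

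Let $J$ be the component of $\mathrm{Pic}(S)$ on which $\deg\pi_*L=d$. Let $\CL$ be a Poincar\'e bundle on $S\times J$ that is trivial on $z\times J$ for one point $z\in S$. We obtain two families of Higgs bundles on $C\times J$,
\[
\CE_2:=(\pi\times\mathrm{id})_*\CL,\qquad \CE_1:=\CO_C(x)^{\otimes d}\otimes\det(\CE_2)^{-1},
\]
where $\CE_1$ has rank $1$, degree $0$, and zero Higgs field. The bundle $\CE_2|_{x\times J}$ is the sum of the restrictions of $\CL$ over the points of $\pi^{-1}(x)$. Each of these has $c_1=0$, so
\begin{equation}\label{chA}
\ch A(\CE_1)=1,\qquad \ch A(\CE_2)=n-1.
\end{equation}
The derived pushforward of a normalized Poincar\'e bundle has first Chern class equal to minus the theta class \cite[Chapter VIII, \S2]{ACGH}. Applying this to $S$ and to $C$, and using (\ref{chA}), we get
\begin{equation}\label{c1B}
c_1(B(\CE_2))=-\Theta_S,\qquad c_1(B(\CE_1))=-\nu^*\Theta_C.
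\end{equation}
Here $\Theta_S,\Theta_C$ are the theta classes, and $\nu:J\to\mathrm{Pic}^0(C)$ classifies $\CE_1$. The class $\eta:=\Theta_S+\nu^*\Theta_C$ is ample on $J$, being the sum of an ample class and a nef class.

Let $E_1,E_2$ be the members of the two families at a point of $J$. Extensions of Higgs bundles
\begin{equation}\label{extension}
0\to E_1\to E\to E_2\to0
\end{equation}
are classified by the hypercohomology $\mathbb H^1$ of the complex
\[
E_2^\vee\otimes E_1\longrightarrow E_2^\vee\otimes E_1\otimes\omega_C,
\]
whose differential is composition with the Higgs field of $E_2$. This differential is injective, and its cokernel has length $m$. Thus $\mathbb H^0=\mathbb H^2=0$, and the spaces $\mathbb H^1$ form a vector bundle $V$ of rank $m$ on $J$. By Grothendieck--Riemann--Roch and (\ref{chA}),
\[
\ch(V)=(2g-2)\ch\big((\CE_2^\vee\otimes\CE_1)|_{x\times J}\big)=m.
\]
Let $Z\to J$ be the bundle of lines in $V$, and let $h:=c_1(\CO_Z(1))$. Since $V$ has vanishing Chern classes, we have
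\begin{equation}\label{Z}
h^m=0,\qquad \dim Z=g_S+m-1=N.
\end{equation}
The tautological section of $V\otimes\CO_Z(1)$ defines a family of non-split extensions of Higgs bundles on $C\times Z$,
\begin{equation}\label{universal}
0\to\CE_1\otimes\CO_Z(1)\to\CE\to\CE_2\to0.
\end{equation}

\begin{lem}\label{lem_stable}
If the extension \eqref{extension} does not split, the Higgs bundle $E$ is stable.
\end{lem}

\begin{proof}
Let $F\subset E$ be a nonzero proper invariant subbundle. If its image in $E_2$ is zero, then $F=E_1$ has slope $0<d/n$. Otherwise the image has rank $n-1$, so $F$ has rank $n-1$ and injects into $E_2$. This injection is not an isomorphism, because the extension does not split. Hence the slope of $F$ is at most $\frac{d-1}{n-1}$, which is less than $\frac dn$ since $d<n$.
\end{proof}

\begin{prop}\label{prop_nonvanishing}
The classes $\alpha_2^N$, $\alpha_2^{N-2}\beta_2$, and $\alpha_3$ are nonzero in $R$.
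\end{prop}

\begin{proof}
By Lemma \ref{lem_stable}, the family (\ref{universal}) defines a morphism $f:Z\to M^{\mathrm{Dol}}_{n,d}$. We have $\det\CE=\CO_C(x)^{\otimes d}\boxtimes\CO_Z(1)$, so the formulas (\ref{formulas}) hold in $H^*(Z,\BQ)$. By (\ref{chA}) and (\ref{universal}),
\[
\ch A(\CE)=e^h+n-1,\qquad \ch B(\CE)=e^h\ch B(\CE_1)+\ch B(\CE_2),
\]
where $B(\CE_1)$ has rank $0$ and $B(\CE_2)$ has rank $d$. With (\ref{c1B}), this gives
\[
f^*\theta=dh+n\eta,\qquad f^*\beta_2=\frac{n-1}{2n}h^2.
\]
By (\ref{Z}), the only nonzero monomial of top degree in $h$ and $\eta$ is $h^{m-1}\eta^{g_S}$. So for $0\leq k\leq m-1$ we have
\[
\int_Z(dh+n\eta)^{N-k}h^k=\binom{N-k}{g_S}\,d^{\,m-1-k}\,n^{g_S}\int_J\eta^{g_S}>0.
\]
The cases $k=0$ and $k=2$ show that $\theta^N\neq0$ and $\theta^{N-2}\beta_2\neq0$.

On a fiber $\BP^{m-1}$ of $Z\to J$, we have $c_1(A)=h$ and $\ch(D)=d(e^h-1)$. By (\ref{formulas}), the class $nf^*\alpha_3$ restricts there to $d(\frac1n-\frac12)h^2$. This is nonzero, because $n\geq3$ and $m-1\geq2$.
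\end{proof}

\subsection{Proof of Theorem \ref{thm_kernel}}

By Theorem \ref{thm_weights}, the classes $\alpha_2^2,\alpha_3,\beta_2$ span $R^4$. They are nonzero by Proposition \ref{prop_nonvanishing}, and their Chern degrees $4,3,2$ are distinct. Hence they form a basis.

Multiplication by $\alpha_2^{N-2}$ kills $\alpha_3$ by Proposition \ref{prop_vanishing}. It sends the other two basis vectors to $\alpha_2^N$ and $\alpha_2^{N-2}\beta_2$. These are nonzero by Proposition \ref{prop_nonvanishing} and have distinct Chern degrees $2N$ and $2N-2$, so they are linearly independent. The kernel is therefore $\BQ\alpha_3$. \qed

\end{document}
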